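\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathsf A}
\newcommand{\PP}{\mathsf P}
\newcommand{\D}{\mathsf D}
\newcommand{\C}{\mathsf C}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[An inverse problem for Biot's equations]{Determination of a poroelastic medium from partial boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the inverse boundary value problem for Biot's dynamical equations of poroelasticity. Under a generic nondegeneracy condition, measurements on part of the boundary over a finite time determine the four elastic coefficients, the three inertial coefficients and the anisotropic drag tensor. The result holds in any region foliated by surfaces that are strictly convex for the three wave speeds.
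\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain occupied by a porous solid saturated with a viscous fluid. Waves in it obey Biot's equations \cite{Bi1,Bi2},
\begin{equation}\label{biot}
\begin{aligned}
\rho\,\partial_tv+\rho_f\partial_tw&=\dv\sigma,&
\partial_t(\sigma+\alpha pI)&=\lambda(\dv v)I+\mu(\nabla v+\nabla v^T),\\
\rho_f\partial_tv+m\,\partial_tw+Bw&=-\nabla p,&
\partial_tp&=-M(\alpha\dv v+\dv w).
\end{aligned}
\end{equation}
The unknowns are the solid velocity $v$, the filtration velocity $w$, the total stress $\sigma$ and the pore pressure $p$. The medium is described by the drained Lam\'e parameters $\lambda,\mu$, Biot's coefficients $\alpha,M$, the bulk, fluid and effective fluid densities $\rho,\rho_f,m$, and the drag tensor $B$, which is the fluid viscosity times the inverse of the permeability tensor. Set
\[
R=\begin{pmatrix}\rho&\rho_f\\ \rho_f&m\end{pmatrix},\quad
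K=\begin{pmatrix}H&\alpha M\\ \alpha M&M\end{pmatrix},\quad
H=\lambda+2\mu+\alpha^2M,\quad \tilde\rho=\rho-\frac{\rho_f^2}{m}.
\]
There is a shear wave with speed $c_S=(\mu/\tilde\rho)^{1/2}$, and there are two compressional waves whose speeds $c_1\ge c_2$ solve $\det(K-c^2R)=0$. We call the medium \emph{admissible} if its coefficients are smooth on $\overline\Omega$ and, at every point, $\mu$, $3\lambda+2\mu$, $M$, $\rho_f$, $m$, $\tilde\rho$ are positive, $B$ is symmetric positive definite, and the three speeds are distinct.

We solve \eqref{biot} in $(0,T)\times\Omega$ with zero initial data and with $(v,w\cdot\nu)=f$ on the boundary, where $\nu$ is the outer unit normal. The measurements on an open set $\Gamma\subset\partial\Omega$ are given by
\[
\Lambda^\Gamma:\ C_c^\infty((0,T)\times\Gamma)\ni f\longmapsto(\sigma\nu,-p)|_{(0,T)\times\Gamma}.
\]
We ask whether $\Lambda^\Gamma$ determines the thirteen functions that describe the medium.

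Estimating Biot's coefficients from waveforms is an established computational problem, in which trade-offs between parameters are a known difficulty \cite{DDV}. On the theoretical side, \cite{BY} recovers a source in a known Biot medium, and \cite{CdH,BTX} recover electrokinetic parameters with the Biot coefficients given. We know of no earlier theorem that determines the variable coefficients of \eqref{biot} in three dimensions from boundary data. Much more is known for a solid without pores. Its wave speeds and density were determined in \cite{Ra1,Ra2}, and from partial data under convex foliations in \cite{SUV2,Bh,Z2}. For recent results on the Lam\'e system with full data, see \cite{OA,DDDZ}.

Our strategy comes from Zhai's work \cite{Z1} on Maxwell's equations, which develops an approach of Romanov. There the phase of a geometric optics solution gives the speed and its principal amplitude gives the attenuation. The subprincipal amplitude gives a ray transform of the Hessian of the last coefficient, which then follows by unique continuation. Two new difficulties arise for \eqref{biot}. The tensor $B$ enters a noncommutative transport equation, like the one in \cite{NS}, so the transverse ray transform acquires an unknown matrix weight and \cite{UZ} does not apply. Also, two functions are invisible at the principal level, and they are coupled through waves that follow different geodesics. We handle both with a weighted $L^2$ estimate, Lemma \ref{est}, which can be combined with a Carleman estimate.

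\begin{definition}
Let $\kappa$ be smooth near $\overline\Omega$, and put $\Omega_\kappa=\{\kappa<1\}\cap\overline\Omega$. We say that $\kappa$ is a strictly convex foliation for the speed $c$ if, in $\Omega_\kappa$, we have $\mathrm d\kappa\ne0$, and $(\kappa\circ\gamma)''<0$ whenever a geodesic $\gamma$ of $c^{-2}\mathrm dz^2$ is tangent to a level set of $\kappa$.
\end{definition}

\begin{theorem}\label{main}
Let $\Gamma=\Omega_\kappa\cap\partial\Omega$, and consider two admissible media. Assume that the first satisfies the following conditions.
\begin{enumerate}
\item $\kappa$ is a strictly convex foliation for $c_1$, $c_2$ and $c_S$.
\item $T$ exceeds the length of every geodesic segment in $\Omega_\kappa$ of the three corresponding metrics.
\item $\alpha M\rho-H\rho_f$ has no zero of infinite order in $\Omega_\kappa$.
\end{enumerate}
If the two media have the same map $\Lambda^\Gamma$, then they have the same $\lambda,\mu,\alpha,M,\rho,\rho_f,m$ and $B$ in $\Omega_\kappa$.
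\end{theorem}

The equation $\alpha M\rho=H\rho_f$ is Biot's dynamic compatibility condition. Condition (3) holds if zero is a regular value, hence generically, and it serves only to fix one sign. Near a boundary point that is strictly convex for the three metrics, (1) and (2) can be arranged for any $T>0$. For media $C^1$-close to a homogeneous one, $\kappa=-|z-z_0|^2$ with $z_0\notin\overline\Omega$ gives uniqueness in all of $\Omega$ for large $T$. The proof uses the viscosity in an essential way, and we make no claim for $B=0$.

\section{Geometric optics}

Dot products and $\langle\cdot,\cdot\rangle$ are bilinear, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. With $s=-p$ and $V=(v,w,\sigma,s)$, the system \eqref{biot} takes the symmetric form
\begin{equation}\label{sys}
\LL V:=\A\partial_tV-\PP(\nabla)V+\D V=0,
\end{equation}
where
\[
\PP(\xi)V=(\sigma\xi,\,s\xi,\,v\odot\xi,\,w\cdot\xi),\quad \D V=(0,Bw,0,0),\quad \A=\operatorname{diag}(R\otimes I,\C^{-1}).
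\]
Here $\C$ is the positive symmetric map on pairs $(\varepsilon,\vartheta)$, consisting of a symmetric matrix and a scalar, whose quadratic form is
\[
(\tr\varepsilon,\vartheta)K(\tr\varepsilon,\vartheta)^T+2\mu\big(\varepsilon:\varepsilon-(\tr\varepsilon)^2\big).
\]

By Korn's inequality, $\PP(\nabla)$ is skew-adjoint on $H^1_0\times H_0(\dv)\times H(\dv)\times H^1$. The initial boundary value problem therefore has a unique solution. It is smooth in $t$, and $(\sigma\nu,s)$ takes values in $H^{-1/2}(\partial\Omega)$. The energy identity gives
\begin{equation}\label{passive}
\operatorname{Re}\int_0^{T'}\!\!\int_\Gamma\Lambda^\Gamma f\cdot\bar f\ge0,\qquad T'\le T.
\end{equation}
Suppose that a smooth $V$ vanishes for small $t$, and that $\LL V=O(\omega^{-\infty})$ with all derivatives as $\omega\to\infty$. Duhamel's formula, applied to $V$ and $\partial_tV$, shows that $V$ differs by $O(\omega^{-\infty})$ from the exact solution with the same $f$. This holds in $L^2$, and for $(\sigma\nu,s)$ in $H^{-1/2}$.

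Let $c$ be one of the speeds, $n=\xi/|\xi|$, and $N=c|\xi|\A+\PP(\xi)$. For $c=c_j$, choose $(U_j,W_j)$ of unit length with respect to $R$ such that
\[
(X_j,Y_j)^T:=K(U_j,W_j)^T=c_j^2R(U_j,W_j)^T.
\]
Then $\ker N$ is spanned by
\begin{equation}\label{EP}
E=\big(U_jn,\ W_jn,\ -c^{-1}[X_jI+2\mu U_j(n\otimes n-I)],\ -c^{-1}Y_j\big).
\end{equation}
For $c=c_S$, put $g=\tilde\rho^{-1/2}$ and $W_S=-g\rho_f/m$. Then $\ker N$ consists of the vectors
\begin{equation}\label{ES}
\big(ge,\ W_Se,\ -2cg^{-1}e\odot n,\ 0\big),\qquad e\cdot n=0,
\end{equation}
and we let $E$ be the matrix with two columns given by an orthonormal frame $e_1,e_2$ of $n^\perp$. Write $E'=\zeta\cdot\nabla_\xi E$. In each case $E^T\A E=2I$, and differentiating $NE=0$ gives
\begin{equation}\label{dE}
NE'=-\big(c(n\cdot\zeta)\A+\PP(\zeta)\big)E,\qquad E^T\PP(\zeta)E=-2c(n\cdot\zeta)I.
\end{equation}
Let $N^\dagger$ be the symmetric matrix that annihilates $\A E$ and inverts $N$ on the $\A$-orthogonal complement of $\ker N$. As the speeds are distinct, $E$ and $N^\dagger$ are smooth in $z$ and analytic in $\xi$.

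We seek solutions $V\sim e^{\ii\omega\varphi}\sum_{k\ge0}(\ii\omega)^{-k}V_k$ with $\partial_t\varphi+c|\nabla\varphi|=0$, and evaluate $E,N,N^\dagger$ at $\xi=\nabla\varphi$. The equations are $NV_k=\LL V_{k-1}$, with $V_{-1}=0$. They are solved by
\begin{equation}\label{rec}
V_k=Ea_k+N^\dagger\LL V_{k-1},\qquad E^T\LL V_k=0,
\end{equation}
where the second equation is a transport equation for $a_k$. Near the boundary we use real phases. In the interior we use Gaussian beams \cite{Ral}: the phase is complex, its spatial Hessian has positive imaginary part, and the equations are solved to infinite order on one ray. After Borel summation and a cutoff to a thin tube, $\LL V=O(\omega^{-\infty})$, whether or not the ray has conjugate points. We take the $a_k$ to be square matrices, so that each column gives a solution.

The transport operator has the form
\begin{equation}\label{transport}
E^T\LL(Ea)=2(\partial_t+cn\cdot\nabla)a+\Theta a+E^T\D E\,a,
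\end{equation}
where $\Theta$ depends only on $c$, $\varphi$ and the frame. For a compressional wave, symmetry and \eqref{dE} give $\Theta=\dv(cn)$. For the shear wave, $E^T\A\partial_tE$ involves only $n$ and the frame, and $w$ drops out of $E^T\PP(\nabla)E$ because $s=0$. The factors $g$ and $cg^{-1}$ then occur only through their product and through $g\,n\cdot\nabla(cg^{-1})+cg^{-1}n\cdot\nabla g=n\cdot\nabla c$. Finally, with $\mathcal B=W_S^2B$ and $\beta_j=W_j^2/W_S^2$,
\begin{equation}\label{damp}
E^T\D E=(e_k\cdot\mathcal Be_l)_{k,l}\quad\text{for }c_S,\qquad E^T\D E=\beta_j\,n\cdot\mathcal Bn\quad\text{for }c_j.
\end{equation}

Two functions do not appear in \eqref{transport}. To isolate them, put
\[
\psi_1=\log\sqrt\rho,\quad\psi_2=\log\sqrt m,\quad F_1=\operatorname{diag}(1,0,-1,0),\quad F_2=\operatorname{diag}(0,1,0,-1),
\]
and $G=\exp(\psi_1F_1+\psi_2F_2)$. Since $G\PP(\xi)G=\PP(\xi)$,
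\begin{equation}\label{conj}
G^{-1}\LL G^{-1}=\widehat\LL+\PP(\nabla\psi_1)F_1+\PP(\nabla\psi_2)F_2.
\end{equation}
Here $\widehat\LL$ is the operator of the \emph{normalized medium}, whose coefficients are
\[
\widehat R=\begin{pmatrix}1&r\\r&1\end{pmatrix},\quad
\widehat K=\begin{pmatrix}H/\rho&\alpha M/\sqrt{\rho m}\\ \alpha M/\sqrt{\rho m}&M/m\end{pmatrix},\quad
\hat\mu=\frac\mu\rho,\quad\widehat B=\frac Bm,
\]
with $r=\rho_f/\sqrt{\rho m}$. Normalization does not change the speeds, $\mathcal B$, $\beta_j$ or $Y_jW_j$. For $\widetilde V=(\tilde v,\tilde w,\tilde\sigma,\tilde s)$ we have
\begin{equation}\label{PF}
\langle\PP(\zeta)F_1V,\widetilde V\rangle=\tilde\sigma\zeta\cdot v-\sigma\zeta\cdot\tilde v,\qquad
\langle\PP(\zeta)F_2V,\widetilde V\rangle=\tilde s\,\zeta\cdot w-s\,\zeta\cdot\tilde w.
\end{equation}
With \eqref{EP} and \eqref{ES}, this gives $E^T\PP(\zeta)F_iE=0$.

\begin{lemma}\label{sub}
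Along the ray of a Gaussian beam with $c|\xi|=1$ and $a_0$ invertible,
\[
2\frac{\mathrm d}{\mathrm dt}\tr(a_0^{-1}a_1)=\sum_{i=1}^2\Big(\varsigma_i\Delta\psi_i+\mathbf b_i\cdot\frac{\mathrm d}{\mathrm dt}\nabla\psi_i\Big)+Q(\nabla\psi_1,\nabla\psi_2),
\]
where $Q$ is a polynomial of degree at most two. Its coefficients, $\varsigma_i$ and $\mathbf b_i$ are smooth and depend only on the normalized medium, $\varphi$, the frame and $a_0$. For the shear wave, $(\varsigma_1,\varsigma_2)=(4c_S^2,0)$. At each point, $\varsigma_2\neq0$ for at least one compressional wave.
\end{lemma}

\begin{proof}
Apply \eqref{rec} to the operator \eqref{conj}, which we denote by $\LL_\psi$, with $E$ and $N$ those of the normalized medium. On the ray,
\[
2a_0\frac{\mathrm d}{\mathrm dt}(a_0^{-1}a_1)=-E^T\LL_\psi N^\dagger\LL_\psi(Ea_0).
\]
Second derivatives of $\psi_i$ occur only when the outer $-\PP(\nabla)$ falls on the inner $\PP(\nabla\psi_i)F_i$. They contribute $S_i(\nabla)\psi_i\,a_0$, where
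\[
S_i(\zeta)=E^T\PP(\zeta)N^\dagger\PP(\zeta)F_iE=-E'^{\,T}\PP(\zeta)F_iE.
\]
The last equality follows from \eqref{dE} and $E^T\PP(\zeta)F_iE=0$. All other terms go into $Q$.

Let $\zeta\cdot n=0$, so that $n'=c\zeta$. For the shear wave we may take $e'=-c(e\cdot\zeta)n$, since a rotation of the frame changes $E'$ by elements of $\ker N$. Then
\[
\sigma'\zeta\cdot v=-c^2\big(|\zeta|^2+(e\cdot\zeta)^2\big),\qquad \sigma\zeta\cdot v'=c^2(e\cdot\zeta)^2,\qquad s=s'=0.
\]
By \eqref{PF}, the diagonal entries of $S_1$ are $c^2(|\zeta|^2+2(e_k\cdot\zeta)^2)$. Thus $\tr S_1=4c^2|\zeta|^2$, while $S_2=0$.

For a compressional wave, $v'=cU_j\zeta$, $w'=cW_j\zeta$, $\sigma'=-4\hat\mu U_j\,\zeta\odot n$ and $s'=0$. Hence
\[
S_1=(4\hat\mu U_j^2-X_jU_j)|\zeta|^2,\qquad S_2=-Y_jW_j|\zeta|^2.
\]
The two vectors $(U_j,W_j)$ form an orthonormal basis for $\widehat R$, so $\sum_jc_j^{-2}Y_jW_j=1$. One of the numbers $Y_jW_j$ is therefore nonzero.

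For general $\zeta$, the quadratic form $\tr S_i(\zeta)-\varsigma_i|\zeta|^2$ is divisible by $n\cdot\zeta$. Since $cn\cdot\nabla=\mathrm d/\mathrm dt$ on the ray, this gives the terms with $\mathbf b_i$.
\end{proof}

\section{Boundary determination}

Superscripts $(1)$ and $(2)$ distinguish two admissible media with the same $\Lambda^\Gamma$, and $[\,\cdot\,]$ denotes the first minus the second. Fix a small $T'<T$. Let $V$ solve $\LL^{(1)}V=0$ and vanish for small $t$. Let $\widetilde V$ solve the adjoint system of the second medium, in which $\D$ has the opposite sign, and vanish near $t=T'$. Assume that both have boundary data supported in $(0,T')\times\Gamma$. Subtract from $V$ the solution in the second medium with the same $f$, and integrate by parts against $\widetilde V$. The boundary terms vanish, and we get
\begin{equation}\label{ales}
\int_0^{T'}\!\!\int_\Omega\big\langle[\A]\partial_tV+[\D]V,\overline{\widetilde V}\big\rangle=0.
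\end{equation}

Fix a point of $\Gamma$, a unit tangent vector $\mathbf t$ there, and a small $\ell\in\mathbb R$. Choose a speed $c^-$ of the first medium and a speed $c^+$ of the second, and put
\[
\xi^\pm=\ell\mathbf t\pm q^\pm\nu,\qquad q^\pm=\big((c^\pm)^{-2}-\ell^2\big)^{1/2}.
\]
Let $V^\pm$ be any corresponding vectors in $\ker N$. Solve the two eikonal equations locally, with real phases $\varphi^\pm(z)-t$ that agree on $\partial\Omega$ and have gradients $\xi^\pm$ at the chosen point. Prescribe the amplitudes on the boundary, with small support near that point and $t=T'/2$. The wave with the minus sign enters $\Omega$ and the other leaves it. They can thus serve as $V$ and $\widetilde V$ in \eqref{ales}, with error $O(\omega^{-\infty})$.

Let $y$ be the distance to the boundary, and put $\A_k=\partial_y^k[\A]$ and $\D_k=\partial_y^k[\D]$ on $\Gamma$, with $\D_{-1}=0$. Suppose that $\A_i=0$ and $\D_{i-1}=0$ on $\Gamma$ for $0\le i<k$. At the boundary, $\partial_y(\varphi^--\varphi^+)=q^++q^->0$. Integration by parts in $y$ therefore computes the coefficient of $\omega^{-k}$ in \eqref{ales}. As the boundary amplitudes are arbitrary, we obtain
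\begin{equation}\label{jet}
\langle\A_kV^-,V^+\rangle+(q^++q^-)\langle\D_{k-1}V^-,V^+\rangle=0.
\end{equation}

We begin with $k=0$. The equations $NV^\pm=0$ turn \eqref{jet} into $\langle\PP(\nu)V^-,V^+\rangle=0$. The form $\langle\PP(\nu)\cdot,\cdot\rangle$ descends to a nondegenerate form on the eight-dimensional space of traces $(v,w\cdot\nu,\sigma\nu,s)$. Each medium has four incoming and four outgoing waves with tangential slowness $\ell\mathbf t$. Waves with different normal slowness are orthogonal, and by \eqref{dE} the form is definite on each $\ker N$. So the eight traces form a basis, and the span $\mathcal I(\ell)$ of the incoming traces is the orthogonal complement of the outgoing ones. It follows that $\mathcal I^{(1)}(\ell)=\mathcal I^{(2)}(\ell)$.

The traces can be chosen polynomial in $\ell$ and the corresponding $q$. Analytic continuation in $\ell$ around $1/c$ replaces the incoming waves of speed $c$ by the outgoing ones, and leaves the others unchanged. It changes $\mathcal I(\ell)$ exactly when $c$ is a speed of the medium, so the two media have the same set of speeds. Intersecting $\mathcal I(\ell)$ with its continuation around two of these branch points isolates the incoming traces of the third speed. These subspaces therefore agree as well.

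The two-dimensional subspace identifies $c_S$. At $\ell=0$ it is given by $\sigma\nu=(\mu/c_S)v$ with $v$ tangential, which determines $\mu$. By \eqref{EP}, the other two determine $(U_j,W_j,X_j,Y_j)$ up to a factor for $j=1,2$, and hence determine $K$ and $R$. Thus $\A_0=0$.

Now let $k\ge1$. Write $\dot R,\dot K,\dot\mu$ for the $k$th derivatives in $y$ of $[R],[K],[\mu]$, and $\dot B$ for the $(k-1)$st derivative of $[B]$. Then $\A_k=\operatorname{diag}(\dot R\otimes I,-\C^{-1}\dot\C\C^{-1})$, and $\C^{-1}(\sigma,s)=-(v\odot\xi,w\cdot\xi)$ for our waves. For two shear waves with polarizations $e^\pm$, equation \eqref{jet} reads
\[
\dot R_S\,e^-\!\cdot e^+-2\dot\mu\,(e^-\odot\xi^-):(e^+\odot\xi^+)+2q(\rho_f/m)^2\,e^-\!\cdot\dot Be^+=0,
\]
where $\dot R_S$ is the value of the quadratic form $\dot R$ at $(1,-\rho_f/m)$. With $e^\pm=\mathbf t'=\nu\times\mathbf t$ this becomes
\[
\dot R_S-\dot\mu(c_S^{-2}-2q^2)+2q(\rho_f/m)^2\,\mathbf t'\cdot\dot B\mathbf t'=0.
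\]
Varying $q$ and $\mathbf t$ shows that $\dot\mu$, $\dot R_S$ and the tangential part of $\dot B$ vanish. Replacing one, and then both, of the polarizations by $\ell\nu\mp q\mathbf t$ gives $\dot B=0$. For two compressional waves, with directions $n^\pm=\xi^\pm/|\xi^\pm|$, we are left with
\[
(U_i,W_i)\Big((n^-\!\cdot n^+)\dot R-\frac{\dot K}{c_ic_j}\Big)(U_j,W_j)^T=0,\qquad i,j\in\{1,2\}.
\]
Since $n^-\cdot n^+$ is not constant in $\ell$, we get $\dot R=\dot K=0$. This completes the induction and proves the following.

\begin{theorem}\label{bd}
For any $T>0$ and any open $\Gamma\subset\partial\Omega$, two admissible media with the same $\Lambda^\Gamma$ agree to infinite order on $\Gamma$.
\end{theorem}

\section{Interior determination}

Assume the hypotheses of Theorem \ref{main}. Extend the first medium smoothly to a neighborhood of $\overline\Omega$, and let $O$ be the part of that neighborhood where $\kappa<1$. Outside $\Omega$, define the second medium to equal the first. By Theorem \ref{bd} it is smooth in $O$. Let $\mathcal S\subset\Omega_\kappa$ be the support in $O$ of the difference of the coefficients, and suppose that $\mathcal S$ is not empty. Then $\kappa$ attains its minimum on $\mathcal S$ at some point $z_*$, where the two media agree to infinite order. We shall prove that they agree near $z_*$, which is a contradiction.

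Fix one of the three waves. For a unit tangent vector $Z$ of its metric in the first medium, let $\gamma_Z$ be the geodesic with initial velocity $Z$. Let $\mathcal G$ be the circle of unit vectors at $z_*$ tangent to the level set of $\kappa$. For $Z\in\mathcal G$, condition (1) shows that $\kappa\circ\gamma_Z$ decreases strictly with $|t|$ while $\gamma_Z$ stays in $\overline\Omega$. By condition (2), there are $t_-<0<t_+$ such that
\[
t_+-t_-<T,\qquad\gamma_Z(t_\pm)\notin\overline\Omega,\qquad\gamma_Z(t)\in O\setminus\mathcal S\ \text{ for }t\in[t_-,t_+]\setminus\{0\}.
\]
In particular, $\gamma_Z$ is also a geodesic of the second medium. By compactness, we can fix a small $t_0>0$ and a neighborhood of $\mathcal G$ such that the same properties hold for all $Z$ in it, the last one for $|t|\ge t_0$. The times $t_\pm$ may depend on $Z$. Shrinking this neighborhood confines $\gamma_Z\cap\mathcal S$ to any given neighborhood of $z_*$, and we do so without further comment.

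For such $Z$, construct Gaussian beams $V^{(1)},V^{(2)}$ on $[t_-,t_+]$ in the two media, with the same data at $t=-t_0$. These data are $a_0=I$, $a_k=0$ for $k\ge1$, and
\[
\varphi=\xi\cdot(z-\gamma_Z(-t_0))+\tfrac\ii2|z-\gamma_Z(-t_0)|^2,
\]
where $\xi$ is the covector of $\gamma_Z$ at that time. The beams can be taken equal for $t\le-t_0$, and their rays stay close to each other. We use the same frame in both media, with $e_1$ along the projection of $\nabla\kappa$ to $n^\perp$ for $|t|\le t_0$. On that interval the jets of the beams depend smoothly on $Z$.

\begin{lemma}\label{beams}
The two rays reach the same point of phase space at $t=t_0$. If the speeds agree near $z_*$, then $a_0^{(1)}=a_0^{(2)}$ at $\gamma_Z(t_0)$. If the normalized media agree near $z_*$, then also $a_1^{(1)}=a_1^{(2)}$ there.
\end{lemma}

\begin{proof}
We work with one column at a time, and shift time so that $[t_-,t_+]\subset(0,T)$. The beams meet $\partial\Omega$ only in $\Gamma$, and they vanish in $\overline\Omega$ near $t_\pm$. If $f^{(i)}$ is the trace $(v,w\cdot\nu)$ of $V^{(i)}$, then its trace $(\sigma\nu,s)$ equals $\Lambda^\Gamma f^{(i)}+O(\omega^{-\infty})$, with the same map for both media. Outside $\Omega$, the difference $V=V^{(1)}-V^{(2)}$ solves a single system up to $O(\omega^{-\infty})$, and it vanishes at $t_-$. With $f=f^{(1)}-f^{(2)}$, the exterior energy identity and \eqref{passive} give
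\[
\frac12\int_{O\setminus\Omega}\langle\A V,\overline V\rangle\Big|_{t=t_+}\le-\operatorname{Re}\int_{t_-}^{t_+}\!\!\int_\Gamma\Lambda^\Gamma f\cdot\bar f+O(\omega^{-\infty})\le O(\omega^{-\infty}).
\]

At time $t_+$, each beam has squared norm comparable to $\omega^{-3/2}$. Beams centered at different points of phase space have inner product $o(\omega^{-3/2})$, so the centers coincide. If the speeds agree near $z_*$, the phases are equal, and the leading term of $\|V(t_+)\|^2$ shows that the $a_0^{(i)}$ agree on the ray at $t_+$. If the normalized media agree near $z_*$, the $a_0^{(i)}$ agree to infinite order, and the leading term now shows that the $a_1^{(i)}$ agree. In each case the relevant ordinary differential equations coincide on $[t_0,t_+]$, so the equality holds at $t_0$.
\end{proof}

\subsection{A weighted estimate}
In a small ball around $z_*$, put
\[
x'=\frac{\kappa-\kappa(z_*)}{|\nabla\kappa(z_*)|}+\epsilon_0|z-z_*|^2,\qquad x=\frac{1-e^{-C_0x'}}{C_0}.
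\]
Take $\epsilon_0>0$ so small that $(x\circ\gamma_Z)''(0)<0$ on $\mathcal G$ for all three waves. For large $C_0$, the classical Carleman estimate \cite[Section 3]{LL} states that
\begin{equation}\label{carleman}
\tau^{3/2}\|e^{-\tau x}u\|_{L^2}+\tau^{1/2}\|e^{-\tau x}\nabla u\|_{L^2}\le C\|e^{-\tau x}\Delta u\|_{L^2}
\end{equation}
for large $\tau$ and smooth $u$ supported near $z_*$. The set $\mathcal S\cap\{x\le2\delta\}$ shrinks to $z_*$ as $\delta\to0$. Let $\chi$ be a smooth function of $x$ that equals $1$ for $x\le\delta$ and $0$ for $x\ge2\delta$. Write $\|h\|_\tau=\|e^{-\tau x}\chi h\|_{L^2}$, the norm being taken in the ball. If $\|h\|_\tau\le C\tau^4e^{-\tau\delta}$ for all large $\tau$, then $h=0$ in the neighborhood $\{x<\delta\}$ of $z_*$.

The use of nearly tangent geodesics and an exponential weight is due to Uhlmann and Vasy \cite{UV}; see \cite{Va} for a version with a large parameter. Case (a) below is a variant of the estimates for matrix weights in \cite{SUV1,PSUZ}. For case (b) we also differentiate the data in a complex direction.

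\begin{lemma}\label{est}
Let $h,h'$ be smooth vector valued functions supported in $\mathcal S$, and let $\W,\W'$ be smooth matrix valued functions. Suppose that
\begin{equation}\label{ray}
\int_{-t_0}^{t_0}\big(\W(Z,t)h(\gamma_Z(t))+\W'(Z,t)h'(\gamma_Z(t))\big)\dd t=0
\end{equation}
for all $Z$ near $\mathcal G$, and that one of the following holds.
\begin{enumerate}
\item[(a)] $\W(Z,0)$ is injective for $Z\in\mathcal G$.
\item[(b)] $h$ takes values in symmetric matrices, and $\W(Z,0)h=(e_k\cdot he_l)_{k,l}$ for a smooth orthonormal frame of $Z^\perp$.
\end{enumerate}
Then for every small $\delta>0$ there is $C$ such that
\[
\|h\|_\tau\le C\|h'\|_\tau+C\tau^4e^{-\tau\delta},\qquad\tau\ge C.
\]
\end{lemma}

\begin{proof}
Use coordinates centered at $z_*$, with $z_3=x$, that agree to first order at $z_*$ with Cartesian coordinates. For a unit vector $\theta\in\mathbb R^2\times\{0\}$ and $u\in\theta^\perp$, let $\gamma_{y,u}$ be the geodesic with position $y$ and velocity $\theta+u$ at $t=0$. There is $\epsilon>0$ such that, for small $(y,u,t)$, the third component of its acceleration is at most $-2\epsilon$. Hence
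\begin{equation}\label{concave}
x(\gamma_{y,u}(t))\le y_3+tu_3-\epsilon t^2\le y_3+|u|^2/(4\epsilon).
\end{equation}
The geodesics from $\mathcal G$ meet $\mathcal S$ only at $t=0$. After restricting $(y,u)$, we may therefore cut off the weights to an arbitrarily short interval in $t$. We reparametrize \eqref{ray} by $(y,u,t)$, which multiplies the weights by a positive factor. Let $J(y,u)$ be its left side with $\chi h,\chi h'$ in place of $h,h'$. This function is smooth, and it vanishes unless $y_3+|u|^2/(4\epsilon)\ge\delta$.

For $\eta\in\mathbb R^3$ and $\tau\ge1$, write $\eta+\ii(0,0,\tau)=\varrho\zeta$, where $\varrho>0$ and $\zeta\in\mathbb C^3$ has Hermitian norm one. Choose $\theta$, measurably in $\eta$, so that $\theta\cdot\eta=0$. Then $\theta\cdot\zeta=0$. The pairs $(\theta,\zeta)$ lie in a compact set on which $\hat\tau:=\operatorname{Im}\zeta_3\in[0,1]$, and all estimates below are uniform on it. The complex vector field $L=(\theta\times\zeta)\cdot\nabla_u$ annihilates $\zeta\cdot u$. Let $\chi_0(u)$ be a cutoff equal to one near $0$, and let $d_k(y)$ be smooth matrices with small support, bounded with all derivatives. Define
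\[
I_k(\eta)=\varrho^{3/2}\iint e^{\ii\varrho\zeta\cdot y-\varrho|u|^2/\epsilon}\chi_0(u)\,d_k(y)\,L^kJ(y,u)\dd y\dd u.
\]
On the support of $J$ we have $\tau y_3+\varrho|u|^2/\epsilon\ge\tau\delta$. Integrating by parts twice with $(\tau^2-\Delta_y)e^{\ii\eta\cdot y}=\varrho^2e^{\ii\eta\cdot y}$ gives
\begin{equation}\label{data}
|I_k(\eta)|\le C\tau^4\varrho^{-5/2}e^{-\tau\delta},\qquad\text{hence}\qquad\|I_k\|_{L^2}\le C\tau^4e^{-\tau\delta}.
\end{equation}

We now compute $I_k$ in a second way. For fixed $(u,t)$, the inverse of the map $y\mapsto z=\gamma_{y,u}(t)$ has the form
\[
y=z-t(\theta+u)+t^2\mathbf r(z,u,t),\qquad \mathbf r_3\ge\epsilon.
\]
Change variables from $y$ to $z$ and apply $L^k$ afterwards. This yields
\[
I_k(\eta)=\int e^{\ii\eta\cdot z}e^{-\tau x}\chi\,(b_kh+b_k'h')\dd z,
\]
where
\begin{gather*}
b_k(z)=\varrho^{3/2}\iint e^{\ii\varrho\Psi}\chi_0(u)\big(L+\ii\varrho t^2L(\zeta\cdot\mathbf r)\big)^k\big(d_k(y)\,\W\,|\det\partial_zy|\big)\dd u\dd t,\\
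\Psi=-t\,\zeta\cdot u+t^2\zeta\cdot\mathbf r+\ii|u|^2/\epsilon,
\end{gather*}
and $b_k'$ is given by the same formula with $\W'$.

By \eqref{concave}, $\operatorname{Im}\Psi\ge0$. The phase and its gradient vanish at $(u,t)=0$. Completing the square in $u$ in its quadratic part leaves $t^2$ with the coefficient $\zeta\cdot\mathbf r+\ii\epsilon\,\zeta\cdot\zeta/4$. The imaginary part of this number is at least
\[
\epsilon\hat\tau+\epsilon(1-2\hat\tau^2)/4\ge\epsilon/4.
\]
So the critical point is uniformly nondegenerate, and $|\nabla_{u,t}\Psi|\ge|(u,t)|/C$ on the support if the cutoffs are small enough.

We apply stationary phase with complex phase \cite[Theorem 7.7.5]{Ho}. It expands the integral of $\varrho^{3/2}e^{\ii\varrho\Psi}a$ in powers $\varrho^{-j}$. The $j$th coefficient is a differential operator of order $2j$ applied to $a$ at the origin, and the zeroth is a nonzero multiple of $a(0)$. An amplitude $(\varrho t^2)^ja$ therefore contributes a bounded multiple of $a(0)$ plus $O(\varrho^{-1})$. At $t=0$ we have $y=z$ and $\det\partial_zy=1$. Consequently
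\begin{equation}\label{symbol}
b_k(z)=d_k(z)\sum_{l\le k}\epsilon_{kl}(z)\,L^l\W\big|_{y=z,\,u=0,\,t=0}+O(\varrho^{-1}),
\end{equation}
where the scalars $\epsilon_{kl}$ are smooth and $\epsilon_{kk}$ is bounded away from zero. Since $\partial_z\Psi=O(t^2)$, the $z$-derivatives of $b_k$ and $b_k'$ are integrals of the same type, and they are all bounded.

We claim that at $z=0$ the matrices $L^l\W$, $l\ge0$, have no common kernel. In case (a) this is clear. In case (b), let $h_0$ belong to the common kernel, and fix $e\in\mathbb C^3$. The polynomial
\[
u\longmapsto((\theta+u)\times e)\cdot h_0((\theta+u)\times e)
\]
is a combination of the entries of $\W h_0$ with smooth coefficients. All its derivatives along $L$ vanish at $0$, so it vanishes on the complex line $\mathbb C(\theta\times\zeta)$. Any vector not orthogonal to $\theta\times\zeta$ is orthogonal to $\theta+u$ for some $u$ on this line, and so has the form $(\theta+u)\times e$. Such vectors are dense in $\mathbb C^3$, and hence $h_0=0$.

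By compactness, there are $k_0$ and a neighborhood of $0$ on which the matrices $L^l\W$, $l\le k_0$, are jointly and uniformly injective. As \eqref{symbol} is triangular, we can choose the $d_k$ so that $b=\sum_{k\le k_0}b_k$ equals $I+O(\varrho^{-1})$ on a smaller ball. Take $\delta$ so small that $\chi h$ and $\chi h'$ are supported inside that ball. By interpolation, $b-I=O(\tau^{-1/2})$ in $C^4$ there, while $b'=\sum_{k\le k_0} b_k'$ is bounded in $C^4$.

Finally, if $a(z,\eta)$ is supported in a fixed ball in $z$, then
\[
\Big\|\int e^{\ii\eta\cdot z}a(z,\eta)\phi(z)\dd z\Big\|_{L^2_\eta}\le C\sup_\eta\|a(\cdot,\eta)\|_{C^4}\|\phi\|_{L^2}.
\]
Indeed, the Fourier transform of $a$ in $z$ decays to fourth order uniformly in $\eta$, and we may apply Minkowski's inequality and Plancherel's theorem. Using this for cutoffs of $b-I$ and $b'$, together with \eqref{data}, we obtain
\[
\|h\|_\tau\le C\tau^{-1/2}\|h\|_\tau+C\|h'\|_\tau+C\tau^4e^{-\tau\delta}.
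\]
The first term on the right is absorbed for large $\tau$.
\end{proof}

\subsection{Recovery of the wave speeds}
This step is the argument of \cite{SU,SUV1}. Let $\Phi_t^{(i)}$ be the Hamiltonian flow of $c^{(i)}|\xi|$, and identify $Z$ with its covector. By Lemma \ref{beams}, $\Phi^{(2)}_{-t}\Phi^{(1)}_tZ$ has the same value at $t=\pm t_0$. Integrating its derivative gives
\[
\int_{-t_0}^{t_0}D\Phi^{(2)}_{-t}\big([c]\,n,\,-|\xi|\nabla[c]\big)\Big|_{\Phi_t^{(1)}Z}\dd t=0.
\]
Lemma \ref{est}(a) applies with $h=\nabla[c]$ and $h'=[c]$. Integration by parts in $x$ gives
\[
\tau\|[c]\|_\tau\le C\|\nabla[c]\|_\tau+Ce^{-\tau\delta}.
\]
Together these estimates show that $[c]=0$ near $z_*$. This holds for each of $c_1,c_2,c_S$.

\subsection{Recovery of the normalized medium}
The two beams now have the same ray and the same phase. By \eqref{transport} and Lemma \ref{beams}, their principal amplitudes solve
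\[
2\dot a_0^{(i)}+\big(\Theta+(E^T\D E)^{(i)}\big)a_0^{(i)}=0
\]
on the ray, and they agree at $t=\pm t_0$. Differentiating $(a_0^{(2)})^{-1}a_0^{(1)}$ and integrating, we find
\[
\int_{-t_0}^{t_0}a_0^{(2)}(0)\,a_0^{(2)}(t)^{-1}\,[E^T\D E]\;a_0^{(1)}(t)\,a_0^{(1)}(0)^{-1}\dd t=0.
\]
For the shear wave, \eqref{damp} puts this in case (b) of Lemma \ref{est}, with $h=[\mathcal B]$ and $h'=0$. Hence $[\mathcal B]=0$ near $z_*$. For a compressional wave, the identity then falls under case (a) with $h=[\beta_j]$, because $n\cdot\mathcal Bn>0$. Hence $[\beta_1]=[\beta_2]=0$ near $z_*$.

These quantities determine the normalized medium up to one sign. The vectors $(1,0)$ and $(-r,1)/\sqrt{1-r^2}$ form an orthonormal basis for $\widehat R$. Let $(k_{il})$ be the matrix of the form $\widehat K$ in this basis. Its eigenvalues are $c_j^2$. In the normalized medium $W_S^2=r^2/(1-r^2)$, so the second component of the $j$th unit eigenvector has square $r^2\beta_j$. It follows that
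\begin{gather*}
r^{-2}=\beta_1+\beta_2,\qquad\hat\mu=(1-r^2)c_S^2,\qquad\widehat B=(r^{-2}-1)\mathcal B,\\
k_{22}=r^2(\beta_1c_1^2+\beta_2c_2^2),\qquad k_{11}=c_1^2+c_2^2-k_{22},\qquad k_{12}^2=k_{11}k_{22}-c_1^2c_2^2.
\end{gather*}
Since $r>0$, only the sign of $k_{12}$ remains to be found. Directly from the definition,
\[
k_{12}=\frac{\alpha M\rho-H\rho_f}{\rho\sqrt{\rho m(1-r^2)}}.
\]
The function $k_{12}^{(1)}+k_{12}^{(2)}$ has the same Taylor series at $z_*$ as $2k_{12}^{(1)}$, and this series is nonzero by condition (3). The function is therefore nonzero on a dense subset of a neighborhood of $z_*$. Its product with $[k_{12}]$ vanishes there, so $[k_{12}]=0$. The normalized media thus agree near $z_*$.

\subsection{Recovery of $\rho$ and $m$}
Put $\phi=(\phi_1,\phi_2)=([\psi_1],[\psi_2])$. The coefficients in Lemma \ref{sub} are now the same for both media. Subtract the two identities, integrate over $[-t_0,t_0]$, and use Lemma \ref{beams}. The terms with $\mathbf b_i$ can be integrated by parts, since $\gamma_Z(\pm t_0)\notin\mathcal S$. The difference of the two values of $Q$ is linear in $\nabla\phi$, with smooth coefficients. For each of the three waves we obtain
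\[
\int_{-t_0}^{t_0}\big(\varsigma_1\Delta\phi_1+\varsigma_2\Delta\phi_2+\W'(Z,t)\nabla\phi\big)(\gamma_Z(t))\dd t=0
\]
with some smooth weight $\W'$.

For the shear wave, $\varsigma_1>0$ and $\varsigma_2=0$, so Lemma \ref{est}(a) gives
\[
\|\Delta\phi_1\|_\tau\le C\|\nabla\phi\|_\tau+C\tau^4e^{-\tau\delta}.
\]
For a compressional wave with $\varsigma_2(z_*)\ne0$, the same lemma gives
\[
\|\Delta\phi_2\|_\tau\le C\|\Delta\phi_1\|_\tau+C\|\nabla\phi\|_\tau+C\tau^4e^{-\tau\delta}.
\]
We take the same small $\delta$ in both estimates and apply \eqref{carleman} to $\chi\phi$. The terms containing derivatives of $\chi$ are supported in $\{x\ge\delta\}$, and so
\[
\tau^{3/2}\|\phi\|_\tau+\tau^{1/2}\|\nabla\phi\|_\tau\le C\|\nabla\phi\|_\tau+C\tau^4e^{-\tau\delta}.
\]
Letting $\tau\to\infty$ shows that $\phi=0$ near $z_*$. The functions $\rho$ and $m$, together with the normalized medium, determine all the coefficients. The two media therefore agree near $z_*$, contrary to $z_*\in\mathcal S$. Hence $\mathcal S$ is empty, and Theorem \ref{main} is proved.

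\end{document}
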